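# Multi-port-based teleportation at a positive rate without permuting the ports

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-port-based teleportation sends $k$ systems of dimension $d$ through $N$ ports. The optimal probabilistic scheme of Mozrzymas, Studziński and Kopszak is asymptotically perfect for $k=o(N)$, and its receiver must permute the ports. Earlier schemes without this correction reach $k=o(N^{2/3})$. We prove that a number of systems linear in $N$ can be teleported deterministically, with global entanglement fidelity tending to one, when the receiver only discards ports. The optimal rate $k/N$ for this task lies between $c/(d^2\log^3 d)$ and $e/d^2$, where $c>0$ is an absolute constant. With maximally entangled ports we reach $k$ of order $N/\log^2N$. We also show that, without permutations, probabilistic exact teleportation and teleportation of worst-case inputs require $k=O(N/\sqrt{\log N})$. The proofs hide the input as a random subsequence of the ports, using unpredictable paths and a hierarchy of decoy states.

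## 1. Introduction

In ordinary teleportation [1] the receiver applies a unitary that depends on the sender's message. Port-based teleportation (PBT), due to Ishizaka and Hiroshima [2], avoids this step. Bob holds $N$ systems, called ports, and Alice's message tells him which one to keep. This property underlies applications to programmable processors [2] and non-local computation [3]. For one teleported system of fixed dimension, the optimal infidelity is of order $N^{-2}$ [2,4,5].

Strelchuk, Horodecki and Oppenheim [6] asked how many systems can be sent through $N$ ports. The simplest approach is *packaged* PBT, which gives each of the $k$ systems its own $N/k$ ports. Bob still only discards ports, but the fidelity tends to one only for $k=o(N^{2/3})$ [7].

In *multi-port-based teleportation* (MPBT) [6–8], any input may arrive at any port, and Bob restores the order by a permutation. Mozrzymas, Studziński and Kopszak [9] optimised MPBT over resource states and measurements. They found the optimal success probability, which tends to one exactly when $k=o(N)$. They also expressed the optimal deterministic fidelity through an eigenvalue, and left its scaling open.

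These results suggest that the rate $k/N$ has to vanish, and that even an exponent close to one needs the permutation. We show that neither is true for deterministic teleportation.

## 2. Our contribution

We call a protocol *ordered* if the inputs arrive at Bob's ports in their original order. Logarithms are to base 2, except for $\ln$.

1. **Positive rate.** Ordered protocols teleport $k$ systems through $O(k\,d^2\log^3d)$ ports, with entanglement fidelity of the whole $k$-system channel tending to one (Theorem 6). Compared with the range $k=o(N)$ of [7,9], the number of systems becomes linear and the permutation is removed. At fixed $d$, the classical message also shrinks from order $k\log N$ to order $k$ bits.
2. **Dependence on the dimension.** The rate we obtain is optimal among ordered protocols up to a factor $O(\log^3d)$ (Theorem 7).
3. **Maximally entangled ports.** With no optimisation of the resource, ordered protocols reach $k$ of order $N/\log^2N$, with small explicit constants (Theorem 8).
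4. **Limits of the result.** An ordered protocol at a positive rate cannot be exact with constant success probability, nor nearly perfect on every input (Theorem 9).
5. **Error reduction.** Our main tool is a construction that nearly squares the error of an ordered scheme at a small relative cost in rate (Proposition 12).

## 3. Ordered version of the protocol

Alice and Bob share a state of the form used in [9],
$$|\Psi\rangle_{AB}=(O_A\otimes\mathbf 1_B)\,|\phi^+\rangle_{A_1B_1}\otimes\cdots\otimes|\phi^+\rangle_{A_NB_N},\qquad \operatorname{Tr}O_A^\dagger O_A=d^N,$$
where $|\phi^+\rangle=d^{-1/2}\sum_i|ii\rangle$. Alice measures $A$ together with the input $C=C_1\cdots C_k$. Her POVM $\{\Pi_S\}$ is indexed by increasing sequences
$$S=(S_1<S_2<\dots<S_k),\qquad S_j\in\{1,\dots,N\}.$$
She announces $S$, and Bob discards the ports outside $S$. His output is $B_S=B_{S_1}\cdots B_{S_k}$. General MPBT allows all sequences of distinct indices, so every ordered protocol is an MPBT protocol.

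Let $\mathcal N$ be the resulting channel. Put $D=d^k$, and let $\Phi$ be the maximally entangled state of the input and a reference $R$ of dimension $D$. The entanglement fidelity is
$$F=\operatorname{Tr}\big[\Phi\,(\mathcal N\otimes\mathrm{id})(\Phi)\big]=\sum_S\operatorname{Tr}\big[(\Pi_S^{AC}\otimes\Phi_{B_SR})(\Psi_{AB}\otimes\Phi_{CR})\big].\tag{1}$$
This is the figure of merit of [7–9]. We write $F^{\uparrow}(N,k,d)$ for its maximum over ordered protocols.

We also use two stricter criteria. The *worst-case fidelity* $F_{\rm wc}$ is the minimum of $\operatorname{Tr}[\psi\,(\mathcal N\otimes\mathrm{id})(\psi)]$ over pure states $\psi_{CR}$. A *probabilistic* ordered protocol has an additional failure outcome, and each outcome $S$ implements a multiple $p_S\,\mathrm{id}$ of the identity channel. Its success probability is $p=\sum_Sp_S$.

## 4. Formulation as a hiding problem

Before the message arrives, the state of Bob's ports is independent of the input. A good protocol therefore hides the input among other systems. We shall construct protocols by solving this hiding problem.

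**Definition 1.** An *insertion channel of type $(k,n)$* is a channel from $k$ qudits to $n$ qudits of the form
$$W(X)=\sum_S X_S\otimes\theta_S .$$
Here $S$ runs over increasing $k$-term sequences in $\{1,\dots,n\}$, and $X_S$ is $X$ placed at the positions $S$. The operators $\theta_S\ge0$ act on the other positions, and $\sum_S\operatorname{Tr}\theta_S=1$.

Mixtures and tensor products of insertion channels are insertion channels. The class is also preserved by inserting further ports in fixed states.

For a state $\rho>0$, put
$$\langle X,Y\rangle_\rho=\operatorname{Tr}(X^\dagger\rho^{-1}Y),\qquad \|X\|_\rho^2=\langle X,X\rangle_\rho .$$
We use three standard properties, for Hermitian arguments.

- **(N1)** The inner product is multiplicative under tensor products, and $\langle\rho,X\rangle_\rho=\operatorname{Tr}X$. Thus $\rho$ is a unit vector orthogonal to every traceless operator.
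- **(N2)** If $\rho'\ge a\rho$ with $a>0$, then $\|X\|^2_{\rho'}\le\|X\|_\rho^2/a$.
- **(N3)** The quantity $\|X\|_\rho^2$ is jointly convex in $(X,\rho)$. It does not increase when a channel is applied to both $X$ and $\rho$.

Property (N2) holds because inversion reverses the operator order. Property (N3) holds because $\|X\|_\rho^2$ is the minimum of $\operatorname{Tr}Z$ subject to $\begin{pmatrix}\rho&X\\X&Z\end{pmatrix}\ge0$.

Fix Hermitian matrices $\sigma_0=\mathbf 1,\sigma_1,\dots,\sigma_{d^2-1}$ with $\operatorname{Tr}\sigma_a\sigma_b=d\,\delta_{ab}$. A *word* is a product $P=\sigma_{a_1}\otimes\dots\otimes\sigma_{a_k}$. Its weight $|P|$ is the number of non-identity factors. Note that $\|P\|_\infty\le d^{|P|/2}$.

**Definition 2.** Let $W$ be an insertion channel with $\rho=W(\mathbf 1/D)>0$, and put $s_P=W(P/D)$. For $\lambda\ge1$, the *leakage* of $W$ is
$$\mathcal E_\lambda(W)=\sum_{P\ne\mathbf 1}\lambda^{|P|}\,\|s_P\|_\rho^2 .$$

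**Lemma 3.** For such a channel of type $(k,n)$ there is an ordered protocol with $n$ ports, with $O_A=(d^n\rho^{T})^{1/2}$, and with
$$F\ge\frac1{1+\mathcal E_1(W)}\ge1-\mathcal E_1(W).$$

The proof is in Appendix A. It follows the derivation of PBT from Uhlmann's theorem by Anshu, Devabathini and Jain [10]. For maximally entangled ports, the bound is the second-moment estimate of [3,6,7].

## 5. Efficiency of earlier schemes

We recall two results for comparison. Both allow Bob to permute his ports. Neither is used in our proofs.

**Theorem 4** (Mozrzymas, Studziński and Kopszak [9]). The optimal success probability of probabilistic MPBT is
$$p=\binom Nk\binom{N+d^2-1}{k}^{-1}.$$
The optimal fidelity of deterministic MPBT is $d^{-2k}\lambda_{\max}(M_F^{d,k})$, where $M_F^{d,k}$ is the generalised teleportation matrix defined in [9].

**Theorem 5** (Kopszak, Mozrzymas, Studziński and Horodecki [7]). For $k\le N/2$, deterministic MPBT with maximally entangled ports achieves
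$$F\ge\binom Nk\binom{N+d^2-1}{k}^{-1}.$$

If $k/N\to r>0$, this ratio of binomials tends to $(1-r)^{d^2-1}<1$.

To our knowledge, the best ordered scheme in the literature is packaged optimal PBT. For qubits its fidelity is $\cos^{2k}\!\big(\pi/(N/k+2)\big)$, which gives the range $k=o(N^{2/3})$ [7].

## 6. Main results

### 6.1 Deterministic ordered schemes

**Theorem 6.** There is an absolute constant $C_0$ such that, for every $d\ge2$ and all $N\ge C_0\,d^2(\log d)^3\,k$,
$$F^\uparrow(N,k,d)\ge1-\eta_d(k).$$
For every fixed $d$ and every $a>0$, the error satisfies $\eta_d(k)=o\big((\log k)^{-a}\big)$ as $k\to\infty$.

Ordered protocols are MPBT protocols, so the optimal fidelity in Theorem 4 also tends to one in this linear regime. We have not optimised $C_0$. The value given by our proof is far too large for practical use.

Let $r_d$ be the supremum of the rates $r$ for which $F^\uparrow(N,\lfloor rN\rfloor,d)\to1$.

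**Theorem 7.** For every $d\ge2$,
$$\frac1{C_0\,d^2\log^3d}\le r_d\le\frac e{d^2}.$$
At any rate above $e/d^2$, the fidelity of ordered protocols decays exponentially in $N$.

Theorems 6 and 7 are proved in Appendix E. With the smallest $N$ allowed by Theorem 6, Alice sends at most
$$\Big\lceil\log\binom Nk\Big\rceil\le k\big(2\log d+3\log\log d+O(1)\big)$$
bits. To leading order in large $d$, this equals the cost $2k\log d$ of ordinary teleportation.

Theorem 6 uses a specially designed resource state. For the standard resource we have the following explicit bound, proved in Appendix C.

**Theorem 8.** If $N\ge48\,d^2k\,(1+\log k)^2$, there is an ordered protocol with $N$ maximally entangled ports and
$$F\ge1-\frac{7d^2k}{N}.$$

### 6.2 Probabilistic schemes and worst-case inputs

**Theorem 9.** Let $d\ge2$ and $2\le k\le N$.

(a) Every probabilistic ordered protocol has
$$p\le\frac{64N^2}{k^2\log k}.$$

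(b) Every deterministic ordered protocol with $F_{\rm wc}\ge0.999$ has
$$k\le\frac{56N}{\sqrt{\log k}}.$$

The proof is in Appendix F. Part (a) shows that permutations are necessary for the full probabilistic range $k=o(N)$ of [9]. For ordered protocols, part (b) asymptotically strengthens the no-signalling bound $k\le N/2$ of [6]. Theorem 6 therefore cannot be extended to either stricter criterion.

## 7. New results concerning insertion channels

Uniformly random positions are a poor way to hide an input. Already classically, a uniform binary string and a uniformly chosen subsequence of positive density have mutual information linear in their length [14].

We use instead the *unpredictable paths* introduced by Benjamini, Pemantle and Peres [11]. The next lemma adapts the construction of Häggström and Mossel [12]. Arias-Castro, Candès, Helgason and Zeitouni [13] used such paths to hide a trail in Gaussian noise.

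**Lemma 10.** Let $M,L\ge1$ be integers and $b=\lfloor\log M\rfloor+1$. There are random integers
$$1\le T_1<\dots<T_M\le(1+2/L)M$$
with the following properties.

(a) Each marginal $p_j(t)=\Pr(T_j=t)$ satisfies
$$\max_tp_j(t)\le\frac LM,\qquad\sum_{t\in\mathbb Z}|p_j(t+1)-p_j(t)|\le\frac{2L}M .$$

(b) For $J\subseteq\{1,\dots,M\}$, let $a_J$ be the largest probability of any one value of $(T_j)_{j\in J}$. Then, for $m\ge1$,
$$\sum_{|J|=m}a_J\le L\,(8Lb^2)^{m-1}.$$

Placing $M$ copies of a channel along such a path avoids the usual factor $M$ in the error.

**Proposition 11.** Let $W$ have type $(k,n)$ and $\mathcal E_1(W)\le\varepsilon$. Let $M\ge1$ and $b=\lfloor\log M\rfloor+1$, and suppose $16b^2\varepsilon\le1$. Then there is an insertion channel $W'$ of type $(Mk,3Mn)$ with $\mathcal E_1(W')\le2\varepsilon$. It maps the maximally mixed state to $\rho^{\otimes3M}$.

The condition $16b^2\varepsilon\le1$ limits $M$, so this construction alone gives a vanishing rate. The next result overcomes that limit.

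**Proposition 12.** Let $L\ge2$ be an integer and $e^{1/L}\le\lambda\le e$. Let $W$ have type $(k,n)$ and $\mathcal E_\lambda(W)\le\varepsilon$, where $0<\varepsilon\le1/e$. Put
$$h=\lceil L\ln(1/\varepsilon)\rceil,\qquad K=(kd^2)^h,\qquad M=K^{12},\qquad b=\lfloor\log M\rfloor+1,$$
and suppose $64L^2b^2\varepsilon\le1$. Then there is an insertion channel $W'$ of type $(Mk,n')$ such that, with $\lambda'=\lambda e^{-1/L}$,
$$n'\le(1+7/L)Mn,\qquad\mathcal E_{\lambda'}(W')\le300\,L^4b^2\varepsilon^2 .$$

The idea is as follows. Along an unpredictable path, words acting on two or more input blocks contribute only about $\varepsilon^2\log^2M$. Words of large weight on one block are suppressed by lowering $\lambda$ slightly.

To mask the remaining words, we add decoy blocks whose states have small random biases. To leading order, such a word changes the output in the same way as a shift of one bias. The shift is hard to detect because the biases are unknown.

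We make this precise by the integration by parts that underlies the van Trees inequality [15]. Theorem 6 then follows from an iteration of Nash–Moser type, with summable losses in $\lambda$ and in the rate. Lemma 10 and Propositions 11 and 12 are proved in Appendices B, C and D.

## 8. Conclusions

Deterministic port-based teleportation has a positive rate even when the receiver does nothing but discard ports. This rate is $d^{-2}$ up to a factor $O(\log^3d)$. For exact probabilistic transmission and for worst-case inputs, the ordered rate is zero.

Several questions remain. We do not know the value of $r_2$, or whether a logarithmic factor in Theorem 7 is necessary. We do not know whether the error at a positive rate can decay polynomially in $N$, or whether the bounds of Theorem 9 are attained. Finally, Alice's measurement comes from Uhlmann's theorem, and we give no efficient circuit for it.

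## Appendix A. Proof of Lemma 3

Put $\tau=(W\otimes\mathrm{id})(\Phi)$ and $\omega=\rho\otimes\mathbf 1/D$. From $\Phi=D^{-2}\sum_PP\otimes P^T$ we get $\tau=\sum_Ps_P\otimes P^T/D$. The operators $P^T/D$ are orthonormal for $\langle\cdot,\cdot\rangle_{\mathbf 1/D}$, so
$$\|\tau\|_\omega^2=1+\mathcal E_1(W).$$

Let $f=\|\sqrt\tau\sqrt\omega\|_1$. By the Fuchs–Caves theorem [16], some measurement has outcome distributions $(x_i)$ on $\tau$ and $(y_i)$ on $\omega$ with $\sum_i\sqrt{x_iy_i}=f$. Hölder's inequality and (N3) give
$$1=\sum_i(\sqrt{x_iy_i})^{2/3}\Big(\frac{x_i^2}{y_i}\Big)^{1/3}\le f^{2/3}\big(1+\mathcal E_1(W)\big)^{1/3}.$$
Hence $f^2\ge1/(1+\mathcal E_1(W))$.

For the stated $O_A$, Bob's marginal is $\rho$. Thus $|\Psi\rangle_{AB}|\Phi\rangle_{CR}$ purifies $\omega$. A purification of $\tau$ is
$$|\tau\rangle=\sum_S|S\rangle\,|\Phi\rangle_{B_SR}\,|\theta_S\rangle_{B_{S^c}E},$$
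where $|\theta_S\rangle$ purifies $\theta_S$ and $E$ is sufficiently large. By Uhlmann's theorem [17], there is an isometry $V$ from $AC$ to the label register and $E$ such that $|\langle\tau|V|\Psi\rangle|\Phi\rangle|=f$.

Alice applies $V$ and measures the label. By (1), $F$ is the expectation of the projector $\sum_S|S\rangle\langle S|\otimes\Phi_{B_SR}$ in the state $V|\Psi\rangle|\Phi\rangle$. This projector fixes $|\tau\rangle$, so $F\ge f^2$. ∎

## Appendix B. Proof of Lemma 10

A *dyadic interval* is a set $\{(u-1)2^i+1,\dots,u2^i\}$ with integers $u\ge1$ and $i\ge0$. Put $H=\lceil M/L\rceil$. Take the following independent random variables:

- an offset $U_0$, uniform on $\{0,\dots,H-1\}$;
- for each dyadic interval $I$ of length at most $2^{b-1}$, a variable $U_I$, uniform on $[0,1/(Lb)]$.

Define
$$v_i=\sum_{I\ni i}U_I\in[0,1/L],\qquad T_j=U_0+j+\lfloor v_1+\dots+v_j\rfloor .$$
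The sequence is strictly increasing, and $T_M\le H-1+M+M/L\le(1+2/L)M$. Given all the $U_I$, each $T_j$ is uniform on $H$ consecutive integers. Averaging proves (a).

For (b), let $J=\{j_1<\dots<j_m\}$ and $g_l=j_{l+1}-j_l$. Any $2^{i+1}-1$ consecutive positive integers contain a dyadic interval of length $2^i$. Hence the gap $\{j_l+1,\dots,j_{l+1}\}$ contains a dyadic interval $I_l$ of length at least $g_l/4$.

Condition on all the $U_I$ except $U_{I_1},\dots,U_{I_{m-1}}$. Then $T_{j_1}$ depends only on $U_0$. The sum of the $v_i$ over the $l$-th gap depends only on $U_{I_l}$, and is uniform on an interval of length at least $g_l/(4Lb)$.

Prescribing $T_{j_{l+1}}-T_{j_l}$ confines that sum to a fixed interval of length 2. By independence,
$$a_J\le\frac1H\prod_{l=1}^{m-1}\frac{8Lb}{g_l}.$$
Now sum over $j_1$ and the gap lengths, using $M/H\le L$ and $\sum_{1\le g<2^b}1/g\le b$. ∎

## Appendix C. Proofs of Proposition 11 and Theorem 8

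**Proof of Proposition 11.** Divide the input into $M$ blocks of $k$ qudits, and the output into $3M$ *slots* of $n$ ports. Draw $T$ from Lemma 10 with $L=1$. Apply $W$ to block $j$ and put the result in slot $T_j$. Fill all other slots with $\rho$. This defines an insertion channel $W'$ with $W'(\mathbf 1/D^M)=\rho^{\otimes3M}$.

Let $\mathbf P=P_1\otimes\dots\otimes P_M$ be a word, and let $J=\{j:P_j\ne\mathbf 1\}$ be its block support. Then $W'(\mathbf P/D^M)=\mathbb E\,Y_T$, where $Y_T$ has the factor $s_{P_j}$ in slot $T_j$ for $j\in J$, and $\rho$ elsewhere.

Let $T'$ be an independent copy of $T$. By (N1), $Y_T$ and $Y_{T'}$ are orthogonal unless their traceless factors occupy the same slots. Both paths increase, so this requires $T_j=T'_j$ for all $j\in J$. Therefore
$$\|W'(\mathbf P/D^M)\|^2_{\rho^{\otimes3M}}\le a_J\prod_{j\in J}\|s_{P_j}\|_\rho^2 .$$
Summing over words gives $\mathcal E_1(W')\le\sum_{m\ge1}\varepsilon^m(8b^2)^{m-1}\le2\varepsilon$. ∎

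**Proof of Theorem 8.** Let $W^{(n)}$ place one qudit at a uniformly random position among $n$, with the other positions maximally mixed. Each $s_{\sigma_a}$ with $a\ne0$ is an average of $n$ orthonormal vectors. Hence
$$\mathcal E_\lambda(W^{(n)})=\lambda(d^2-1)/n.\tag{2}$$

Take $n=\lfloor N/(3k)\rfloor$. The hypothesis gives $n\ge16(d^2-1)(1+\log k)^2$ and $n\ge64$. Proposition 11 therefore applies with $M=k$.

The resulting channel maps the maximally mixed state to the maximally mixed state, so Lemma 3 gives a protocol with $O_A=\mathbf 1$. Any surplus ports are left unused. Since $n\ge\frac{64}{65}\cdot\frac N{3k}$, we obtain $1-F\le2(d^2-1)/n\le7d^2k/N$. ∎

## Appendix D. Proof of Proposition 12

Call a word $P$ on $k$ qudits *light* if $1\le|P|\le h$, and *heavy* if $|P|>h$. A light word is specified by a list of $h$ pairs (site, label), with repetitions allowed. Since $kd^2\ge4$, each of the following is at most $K$:

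- the number of light words;
- the norm $\|P\|_\infty$ and the factor $\lambda^{|P|}$, for every light word $P$;
- the numbers $L$ and $1/\varepsilon$.

The hypothesis also gives $\varepsilon\le1/256$. Put $g=K^{10}$ and $\gamma=K^{-3}$.

### D.1 Construction

A *slot* consists of $n$ consecutive ports, a *cell* of $L$ consecutive slots, and a *group* of $g$ consecutive cells. We use $\lceil(1+2/L)M/(g(L-1))\rceil$ groups. The number of slots is at most
$$M\,\frac{L+2}{L-1}+gL\le M\Big(1+\frac6L\Big)+\frac ML,$$
because $L\ge2$ and $gL^2\le M$. This proves the bound on $n'$.

Make three independent random choices.

1. For each group $G$ and light word $P$, independently draw a bias $c_{G,P}$ with density
$$f(x)=\gamma^{-1}\cos^2\!\big(\pi x/(2\gamma)\big),\qquad|x|\le\gamma .$$
2. In each cell, independently choose one uniformly random *decoy slot*. Call the other slots *free*, and number them from left to right. Free slot $t$ lies in cell $\lceil t/(L-1)\rceil$, whatever the decoy positions are.
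3. Draw a path $T$ from Lemma 10 with parameters $M$ and $L$.

Put
$$\Gamma_G=\sum_{P\text{ light}}c_{G,P}P,\qquad\delta_G=W(\Gamma_G/D)=\sum_{P\text{ light}}c_{G,P}\,s_P .$$
We have $\|\Gamma_G\|_\infty\le K^2\gamma=1/K\le\varepsilon$. Positivity of $W$ and (N3) give
$$\rho+\delta_G\ge(1-\varepsilon)\rho,\qquad\|\delta_G\|_\rho^2\le\operatorname{Tr}\Gamma_G^2/D\le\varepsilon^2.\tag{3}$$
Since $\delta_G$ is traceless, $\rho+\delta_G$ is a state.

Divide the input into $M$ blocks of $k$ qudits. Apply $W$ to block $j$ and put the result in free slot $T_j$. Fill the remaining free slots with $\rho$, and each decoy slot in group $G$ with $\rho+\delta_G$.

Let $W_c$ be this channel averaged over $T$ and the decoy positions, with the biases $c$ fixed. Our insertion channel is $W'=\mathbb E_cW_c$.

### D.2 Estimates for one cell

Write $X^{(u)}$ for the operator on a cell that has $X$ in slot $u$ and $\rho$ elsewhere. A maximally mixed input block produces $\rho$, just like an unused free slot. Hence
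$$\Omega_c:=W_c(\mathbf 1/D^M)=\bigotimes_G\kappa_G^{\otimes g},\qquad\kappa_G=\rho^{\otimes L}+\frac1L\sum_{u=1}^L\delta_G^{(u)}.$$
By (3), $\kappa_G\ge(1-\varepsilon)\rho^{\otimes L}$. In particular, $\rho':=W'(\mathbf 1/D^M)=\mathbb E_c\Omega_c$ is positive definite.

Fix a word $\mathbf P=P_1\otimes\dots\otimes P_M$ with block support $J$, and put $s'_{\mathbf P}=W'(\mathbf P/D^M)$. For fixed $c$ and $T$, let $Y_T$ be the image of $\mathbf P/D^M$ averaged over the decoy positions. It is a tensor product over cells.

Call a cell *active* if it contains free slot $T_j$ for some $j\in J$. An inactive cell of group $G$ contributes the factor $\kappa_G$. An active cell contributes a traceless factor $X$. This factor is an average of tensor products, each made of the relevant $s_{P_j}$, one copy of $\rho+\delta_G$, and copies of $\rho$. By (N1), (N2) and (3),
$$\|X\|^2_{\kappa_G}\le\frac{1+\varepsilon^2}{1-\varepsilon}\prod_j\|s_{P_j}\|_\rho^2\le2\prod_j\|s_{P_j}\|_\rho^2,\tag{4}$$
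where the products run over the $j\in J$ placed in that cell.

### D.3 Words on several blocks, and heavy words

Let $|J|=m\ge1$. By (4),
$$\|Y_T\|^2_{\Omega_c}\le2^m\prod_{j\in J}\|s_{P_j}\|_\rho^2.$$
By (N1), $Y_T$ and $Y_{T'}$ are orthogonal unless they have the same set of active cells.

Fix that set. There are at most $2^m$ non-decreasing maps from $J$ onto it. For each map, there are at most $L^m$ choices of free slots. An independent path $T'$ therefore has this active set with probability at most $(2L)^ma_J$. Joint convexity now gives
$$\|s'_{\mathbf P}\|^2_{\rho'}\le\mathbb E_c\,\|\mathbb E_TY_T\|^2_{\Omega_c}\le(4L)^ma_J\prod_{j\in J}\|s_{P_j}\|_\rho^2.\tag{5}$$

By Lemma 10(b) and $32L^2b^2\varepsilon\le1/2$, the words with $m\ge2$ contribute to $\mathcal E_{\lambda'}(W')$ at most
$$\sum_{m\ge2}(4L\varepsilon)^m\,L\,(8Lb^2)^{m-1}\le256L^4b^2\varepsilon^2.\tag{6}$$

A heavy word $P$ satisfies $(\lambda')^{|P|}\le e^{-h/L}\lambda^{|P|}\le\varepsilon\lambda^{|P|}$. By (5), the words with $m=1$ whose non-identity block is heavy contribute at most
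$$4L^2\varepsilon^2.\tag{7}$$

### D.4 Light words on one block

Now let $J=\{j\}$, with $P_j=P$ light. Then $Y_T$ depends only on $t=T_j$, and we write it as $Y_t$. Thus
$$W_c(\mathbf P/D^M)=\sum_tp_j(t)Y_t.$$

Put $w_G=g^{-1}\Pr(\text{free slot }T_j\text{ lies in }G)$. For free slots $t$ in group $G$, put $\bar p(t)=w_G/(L-1)$, which is the average of $p_j$ over that group. Lemma 10(a) gives $w_G\le L^2/M$. Since $\sum_Gw_G=1/g$,
$$\sum_Gw_G^2\le\frac{L^2}{Mg}.\tag{8}$$

*Replacing $p_j$ by $\bar p$.* Let $\mathcal A_c=\sum_t(p_j(t)-\bar p(t))Y_t$. Within a group, $|p_j-\bar p|$ is at most the sum of the absolute increments of $p_j$ in that group. Hence Lemma 10(a) gives
$$\sum_t|p_j(t)-\bar p(t)|\le gL\cdot\frac{2L}M,\qquad\max_t|p_j(t)-\bar p(t)|\le\frac LM .$$
Terms belonging to different cells are orthogonal. Using (4), the Cauchy–Schwarz inequality in each cell, and $g/M\le\varepsilon^2$, we get
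$$\|\mathcal A_c\|_{\Omega_c}^2\le2L\|s_P\|_\rho^2\sum_t\big(p_j(t)-\bar p(t)\big)^2\le\frac{4L^4\varepsilon^2}M\|s_P\|_\rho^2.\tag{9}$$

*Recognising a derivative.* Let $t$ be uniform among the $L-1$ free slots of one cell in group $G$. The actual slot $i$ of the block and the decoy slot $u$ then form a uniform pair of distinct slots. The averaged factor on that cell is therefore
$$\frac1L\sum_{i=1}^Ls_P^{(i)}+Z_G=\frac{\partial\kappa_G}{\partial c_{G,P}}+Z_G .$$
Here $Z_G$ is the average, over $i\ne u$, of the product with $s_P$ in slot $i$, $\delta_G$ in slot $u$, and $\rho$ elsewhere. It is traceless, and $\|Z_G\|^2_{\kappa_G}\le2\varepsilon^2\|s_P\|_\rho^2$ by (3) and (N2).

Under $\bar p$, every cell of $G$ has the same weight $w_G$. The product rule therefore gives
$$W_c(\mathbf P/D^M)=\mathcal A_c+\mathcal B_c+\sum_Gw_G\frac{\partial\Omega_c}{\partial c_{G,P}}.\tag{10}$$
The operator $\mathcal B_c$ has one term for each cell, obtained from $\Omega_c$ by replacing that cell's factor with $w_GZ_G$. These terms are orthogonal. By (8),
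$$\|\mathcal B_c\|^2_{\Omega_c}\le2\varepsilon^2\|s_P\|_\rho^2\;g\sum_Gw_G^2\le\frac{2L^2\varepsilon^2}M\|s_P\|_\rho^2.\tag{11}$$

*Integrating by parts.* Put
$$\xi_G=-\frac{f'(c_{G,P})}{f(c_{G,P})}=\frac\pi\gamma\tan\frac{\pi c_{G,P}}{2\gamma},\qquad\zeta=\sum_Gw_G\xi_G .$$
The $\xi_G$ are independent, with mean zero and variance $\pi^2/\gamma^2$. By (8),
$$\mathbb E\,\zeta^2\le\frac{\pi^2L^2}{\gamma^2Mg}\le\frac{10L^2}{MK^4}.\tag{12}$$

The operator $\Omega_c$ is polynomial in $c$, and $f(\pm\gamma)=0$. Hence $\mathbb E_c[\partial\Omega_c/\partial c_{G,P}]=\mathbb E_c[\xi_G\Omega_c]$. Averaging (10) over $c$ gives
$$s'_{\mathbf P}=\mathbb E_c\big[\mathcal A_c+\mathcal B_c+\zeta\,\Omega_c\big].$$
We apply joint convexity to this representation. The operator $\mathcal A_c+\mathcal B_c$ is traceless, so it is orthogonal to $\Omega_c$. By (9), (11) and (12),
$$\|s'_{\mathbf P}\|_{\rho'}^2\le\mathbb E_c\big[2\|\mathcal A_c\|_{\Omega_c}^2+2\|\mathcal B_c\|_{\Omega_c}^2+\zeta^2\big]\le\frac{9L^4\varepsilon^2}M\|s_P\|_\rho^2+\frac{10L^2}{MK^4}.$$

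Multiply by $(\lambda')^{|P|}\le\lambda^{|P|}\le K$. Then sum over the $M$ blocks and the at most $K$ light words. The contribution to $\mathcal E_{\lambda'}(W')$ is at most
$$9L^4\varepsilon^3+10L^2K^{-2}\le19L^4\varepsilon^2.\tag{13}$$
Adding (6), (7) and (13) gives $\mathcal E_{\lambda'}(W')\le300L^4b^2\varepsilon^2$. ∎

## Appendix E. Proofs of Theorems 6 and 7

**Parameters.** Put $u_0=\max\{400,\,3\ln(2\log d)\}$. For $t\ge0$, put
$$u_t=(5/4)^tu_0,\qquad\varepsilon_t=e^{-u_t},\qquad L_t=2^{t+1},\qquad\lambda_t=\exp(2^{-t}).$$
Then $\lambda_{t+1}=\lambda_te^{-1/L_t}\ge1$ and $\sum_t1/L_t=1$. Moreover,
$$2\cdot10^5\,L_t^6u_t^2\le e^{u_t/12}.\tag{14}$$
This holds at $t=0$ because $u_0\ge400$. When $t$ increases by one, the left side is multiplied by $100$ and the right side by $e^{u_t/48}>e^8$.

**Induction.** We construct insertion channels $W_t$ of type $(k_t,n_t)$ such that
$$\mathcal E_{\lambda_t}(W_t)\le\varepsilon_t,\qquad\ell_t:=\log(k_td^2)\le e^{u_t/3}.\tag{15}$$
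Start with $k_0=1$, $n_0=\lceil e\,d^2e^{u_0}\rceil$ and $W_0=W^{(n_0)}$. Then (15) follows from (2) and the choice of $u_0$.

Assume (15) at step $t$. Let $h_t,M_t,b_t$ be the parameters of Proposition 12 for $W_t$, $\lambda_t$, $L_t$ and $\varepsilon_t$. Put $k_{t+1}=M_tk_t$. We have $h_t\le2L_tu_t$ and $\log M_t=12h_t\ell_t$. Hence
$$b_t\le\ell_{t+1}=(12h_t+1)\ell_t\le25L_tu_t\ell_t.\tag{16}$$

By (14) and (15), this gives $\ell_{t+1}\le e^{5u_t/12}=e^{u_{t+1}/3}$. It also gives
$$300L_t^4b_t^2\varepsilon_t\le2\cdot10^5\,L_t^6u_t^2\,e^{-u_t/3}\le e^{-u_t/4}.\tag{17}$$
In particular, Proposition 12 applies. It yields $W_{t+1}$ with leakage at most $e^{-u_t/4}\varepsilon_t=\varepsilon_{t+1}$, which completes the induction.

The number of ports per input stays bounded:
$$\frac{n_t}{k_t}\le n_0\prod_{s\ge0}\Big(1+\frac7{L_s}\Big)\le e^7n_0 .$$

**Arbitrary $k$.** Choose $t$ with $k_t\le k<k_{t+1}$, and put $M=\lceil k/k_t\rceil$. Then $M\le M_t$ and $M\le2k/k_t$. By (17), Proposition 11 applies to $W_t$. It gives a channel with at least $k$ inputs, at most $6e^7n_0k$ ports, and $\mathcal E_1\le2\varepsilon_t$.

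Feed maximally mixed states into the surplus inputs. The result is an insertion channel with $k$ inputs. Its output on the maximally mixed state is unchanged, and its leakage is a partial sum of the previous one.

Since $n_0\le3e^{400}d^2\log^3d$, Lemma 3 gives the bound of Theorem 6 with $C_0=e^{410}$ and $\eta_d(k)=2\varepsilon_t$. Any extra ports are left unused.

Finally, iterating (16) gives $\ln\ell_{t+1}=O_d((t+1)^2)$, whereas $u_t$ grows exponentially in $t$. We have $\log k\le\ell_{t+1}$, and $t\to\infty$ as $k\to\infty$. Therefore $\varepsilon_t(\log k)^a\to0$ for every $a>0$. This proves Theorem 6. ∎

**Proof of Theorem 7.** The lower bound follows from Theorem 6. The upper bound is the standard counting argument. Replace each $\Pi_S$ in (1) by the identity, which can only increase that term. The marginal on $B_SR$ is a product state with $R$ maximally mixed, so the term becomes $D^{-2}$. Thus
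$$F\le\binom Nk d^{-2k}\le\Big(\frac{eN}{kd^2}\Big)^k ,$$
which decays exponentially at any rate above $e/d^2$. ∎

## Appendix F. Proof of Theorem 9

The idea is that an input which is constant on long blocks forces Bob's ports to fluctuate on a corresponding length scale. Bob's marginal does not depend on the input, so it must fluctuate on all these scales at once.

Measure each port in the computational basis, recording $+1$ for outcome $0$ and $-1$ otherwise. Extend the resulting vector $X\in\{\pm1\}^N$ by zeros to an element of $\ell^2(\mathbb N)$. Let $Q$ be its law in Bob's marginal state $\rho_B$.

For $s$ a power of two, let $E_s$ be the orthogonal projection that averages over dyadic intervals of length $s$. Choose a power of two $s_0$ with $N/(2k)<s_0\le N/k$. For $0\le i\le\lfloor\frac14\log k\rfloor$, put
$$\Delta_i=E_{16^is_0}-E_{16^{i+1}s_0}.$$
These are mutually orthogonal projections, and there are at least $\frac14\log k$ of them. Hence
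$$\sum_i\mathbb E_Q\|\Delta_iX\|^2\le N.\tag{18}$$

**Fluctuations at one scale.** Let $W$ be any insertion channel of type $(k,N)$. Fix $i$, and put $m=16^i$, $s=ms_0$ and $q=\lfloor k/m\rfloor\ge k/(2m)$.

Split the first $qm$ inputs into $q$ consecutive blocks of length $m$. Prepare block $\beta$ in $|0\rangle^{\otimes m}$ or $|1\rangle^{\otimes m}$, according to an independent fair sign $\chi_\beta$. Prepare the remaining inputs in $|0\rangle$. Let $Q_i$ be the law of $X$ at the output of $W$.

The positions $S$ and the outcomes on the other ports are jointly independent of the signs. Conditioned on them,
$$X=x_0+\sum_\beta\chi_\beta v_\beta,$$
where $x_0$ is fixed and $v_\beta$ is the indicator of the $m$ positions of block $\beta$.

Let $\nu_\beta$ be the number of dyadic intervals of length $s$ that meet these positions. Because the blocks arrive in order,
$$\sum_\beta\nu_\beta\le N/s+q\le5q.$$
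We have $\|E_sv_\beta\|^2\ge m^2/(s\nu_\beta)$ and $\|E_{16s}v_\beta\|^2\le m^2/(16s)$. Since $\sum_\beta1/\nu_\beta\ge q/5$,
$$\sum_\beta\|\Delta_iv_\beta\|^2\ge\frac{qm^2}s\Big(\frac15-\frac1{16}\Big)\ge\frac{k^2}{16N}.\tag{19}$$
The conditional mean of $\|\Delta_iX\|^2$ is at least the left side of (19).

**Part (a).** Assume $p>0$. On outcome $S$, the map from the input to all of Bob's ports has marginal $p_S\,\mathrm{id}$ on $B_S$. Its Choi operator thus has a rank-one marginal, and so it factorises. The map therefore has the form $Y\mapsto Y_S\otimes\theta_S$.

The sum over all outcomes, including failure, sends every state to $\rho_B$. Hence there is an insertion channel $W$ with $pW(\varphi)\le\rho_B$ for all states $\varphi$. This gives $pQ_i\le Q$ for every $i$. By (18) and (19),
$$N\ge p\cdot\frac{\log k}4\cdot\frac{k^2}{16N},$$
which proves (a).

**Part (b).** Dilate the protocol to an isometry $V$ from the input to the output and an environment $E$. The environment contains the outcome label, the discarded ports and Alice's systems.

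For a pure state $\psi_{CR}$, the fidelity is the squared norm of the vector $(\langle\psi|\otimes\mathbf 1_E)V|\psi\rangle\in E$. This vector depends linearly on the marginal $\psi_C$. These vectors therefore form a compact convex set at distance $\sqrt{F_{\rm wc}}$ from the origin.

Let $|\theta\rangle$ be the unit vector in the direction of the closest point. Then, for all pure inputs $\varphi$,
$$\operatorname{Re}\,(\langle\varphi|\otimes\langle\theta|)V|\varphi\rangle\ge\sqrt{F_{\rm wc}}.$$

Consider the channel that reads the label $S$, returns the output systems to the positions $S$, and keeps only the $N$ ports. It maps $V|\varphi\rangle$ to $\rho_B$. It maps $|\varphi\rangle|\theta\rangle$ to $W(\varphi)$, for an insertion channel $W$ that does not depend on $\varphi$. For this $W$, each $Q_i$ is within total variation distance $\sqrt{1-F_{\rm wc}}<1/24$ of $Q$.

Under the conditioning used for (19), put $Z=\|\Delta_iX\|^2$. Multiplying $x_0$ by one more independent fair sign does not change the law of $Z$. Expanding the square then gives $\mathbb EZ^2\le3(\mathbb EZ)^2$. The Paley–Zygmund inequality yields $\Pr(Z\ge\frac12\mathbb EZ)\ge1/12$.

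By (19), the event $\|\Delta_iX\|^2\ge k^2/(32N)$ has probability at least $1/12$ under $Q_i$. It therefore has probability at least $1/24$ under $Q$. Substituting in (18) gives $k^2\log k\le3072N^2$, which proves (b). ∎
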